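\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ins}{ins}
\newcommand{\hG}{\hat G}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Node and Directed Multiway Cuts in Planar Graphs\\ with Many Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the multiway cut problem in planar graphs: delete a cheapest set of edges or vertices so that no terminal can reach another. It is NP-hard when the number of terminals is unbounded, and we ask which placements of the terminals make it tractable.

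Our first result is a polynomial-time algorithm for the \emph{node} and \emph{directed} versions when the terminals lie on a fixed number $\gamma$ of faces. For the node version with $\gamma=1$, this answers a question from 2011. For polynomially bounded costs the running time is $2^{O(\gamma^{3/2}\log\gamma)}n^{O(\sqrt\gamma)}$, which also improves the known bound for undirected edge deletion.

Our second result is a dichotomy, and to our knowledge it is new even for undirected edge deletion. All versions are solvable in polynomial time on every class of planar instances that is closed under rooted minors, except for the class of all planar instances.

Both results extend a method that Krauthgamer and Rika devised for cut sparsifiers, in which fragments of a cut receive labels and fragments with equal labels are interchangeable.
\end{abstract}

\section{Introduction}

Many cut problems that are hard in general become tractable in planar graphs, because a planar cut is a system of curves, and curves can be assembled from fragments. The multiway cut problem is a central example. It is NP-hard for three terminals in general graphs, and polynomial for every fixed number of terminals in planar graphs \cite{DJPSY94}. When the number of terminals is unbounded, it is NP-hard in planar graphs too \cite{DJPSY94}, and its complexity then depends on where the terminals are.

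A \emph{network} $(G,T,c)$ consists of a digraph $G$, a set $T$ of $k$ \emph{terminals}, and a cost in $\{1,\dots,W\}\cup\{\infty\}$ for every arc and every non-terminal vertex. Planarity, faces and minors always refer to the underlying undirected graph.

\begin{definition}\label{def:mwc}
A \emph{multiway cut} is a set of arcs and non-terminal vertices that meets every directed path between two distinct terminals. The \emph{multiway cut problem} asks for one of minimum cost.
\end{definition}

This definition covers both undirected versions. For the \emph{node version}, replace each edge by two opposite arcs of infinite cost; if terminals may be deleted, first move the role of each terminal to a new pendant vertex. The \emph{edge version} reduces to the node version by subdividing the edges.

Chen and Wu \cite{CW04} solved the edge version in polynomial time when all terminals lie on one face. Pandey and van Leeuwen \cite{PvL22} extended this to every fixed number of faces. Both algorithms use the fact that the dual of a solution is made of Steiner trees. This description fails for node deletion, where a cut may leave many components without terminals, and for digraphs, where the regions reached by different terminals may overlap. Whether the node version is NP-hard with all terminals on the outer face was asked in 2011, and the question appears in a collection of unsolved problems \cite{Q11}.

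\paragraph{Our approach.}
We start from an idea of Krauthgamer and Rika \cite{KR20}. To bound the size of planar mimicking networks, they break dual cycles into paths. Each path is labeled by its endpoints and by parities of crossings with reference paths that lead to the terminals. Paths with equal labels are interchangeable, and there are few labels because terminals on a common face behave alike. We use such labels as the states of a dynamic program, and bound their number under either of the following conditions.

\begin{definition}[Terminal Face Cover]
A plane network has a \emph{terminal face cover} of size $\gamma$ if each terminal lies on one of $\gamma$ given faces.
\end{definition}

\begin{definition}[Rooted Minor]
A graph $H$ is a \emph{rooted minor} of $(G,T)$ if $G$ has disjoint connected subgraphs $G_x$, $x\in V(H)$, each containing a terminal, such that an edge joins $G_x$ to $G_y$ whenever $xy\in E(H)$.
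\end{definition}

\subsection{Main Results and Techniques}

Table~\ref{tab} compares our bounds with earlier ones. Here $n$ counts the vertices and arcs, and running times omit factors polynomial in the input length.

\paragraph{Labels for partial cuts.}
We label an arbitrary part of a multiway cut, and use signed crossing numbers in place of parities. Labels are additive, and any collection of parts whose labels have the right sum forms a multiway cut, however the parts overlap. The algorithm therefore never guesses the topology of the solution.

\begin{itemize}
\item \textbf{Generic bound:} If some optimal solution, together with the reference paths, has small balanced separators, then an optimal solution can be found efficiently; see Theorem~\ref{thm:generic}.
\item \textbf{Few faces, first bound:} The problem can be solved in time $n^{O(\gamma^{3/2})}$ for arbitrary costs; see Theorem~\ref{thm:faces}. The case $\gamma=1$ answers the question of \cite{Q11}.
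\end{itemize}

\paragraph{Flows as reference paths.}
The first bound is wasteful because a solution may cross a path between two covering faces many times. We replace these paths by flows that every optimal solution crosses only a few times on average.

\begin{itemize}
\item \textbf{Few faces, second bound:} The problem can be solved in time $(\gamma\log (nW))^{O(\gamma^{3/2})}n^{O(\sqrt\gamma)}$; see Theorem~\ref{thm:faces2}.
\end{itemize}

For polynomially bounded costs, this improves on \cite{PvL22} already in the edge version. For the edge version with arbitrary costs, their exponent of $n$ remains the better one. The exponent must grow with $\gamma$ unless $\mathrm{FPT}=\mathrm{W}[1]$ \cite{Marx12}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\hline\hline
Terminals & Version & Running time & Reference\\
\hline
$k$ terminals & edge & $2^{O(k)}n^{O(\sqrt k)}$ & \cite{KM12}\\
one face & edge & $n^{O(1)}$ & \cite{CW04}\\
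$\gamma$ faces & edge & $2^{O(\gamma^2\log\gamma)}n^{O(\sqrt\gamma)}$ & \cite{PvL22}\\
$\gamma$ faces & all & $n^{O(\gamma^{3/2})}$ & Theorem~\ref{thm:faces}\\
$\gamma$ faces, $W=n^{O(1)}$ & all & $2^{O(\gamma^{3/2}\log\gamma)}n^{O(\sqrt\gamma)}$ & Theorem~\ref{thm:faces2}\\
no rooted $r\times r$ grid & all & $n^{O_r(1)}$ & Theorem~\ref{thm:grid}\\
\hline
arbitrary & edge & NP-hard & \cite{DJPSY94}\\
\hline
\end{tabular}
\caption{Multiway cut in planar graphs. ``All'' refers to Definition~\ref{def:mwc}.}\label{tab}
\end{table}

\subsection{Faces vs.\ Rooted Minors}

A small face cover is only one of the reasons why an instance can be easy. Small treewidth is another, and both conditions exclude a large grid as a rooted minor. We show that this exclusion alone suffices.

\begin{itemize}
\item \textbf{Dichotomy:} The problem is polynomial on every class of planar instances that is closed under rooted minors and omits at least one planar instance; see Theorem~\ref{thm:grid} and Corollary~\ref{cor:dich}.
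\end{itemize}

For example, this applies to a large grid whose third row consists of terminals, although its treewidth and face cover are both large. The degree of the polynomial comes from a theorem of Robertson and Seymour, and we do not estimate it.

\paragraph{Comparison with previous techniques.}
Our labels record homology, a standard tool for minimum cuts on surfaces \cite{CEN09,EN11}. Recent algorithms for multiway cut and multicut instead enumerate homotopy types \cite{CdV17,PvL22}. Bounding the treewidth of the dual solution is due to Klein and Marx \cite{KM12}, and Focke, H\"orsch, Li and Marx \cite{FHLM24} derive such bounds from domination, as we do. Our dynamic program merges possibly overlapping parts of an unknown solution of small width. This follows the approach of Feldmann and Marx \cite{FM16} to directed Steiner networks.

\subsection{Related Work}

\paragraph{Multiway cut.}
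In general digraphs the problem is NP-hard for two terminals \cite{GVY04}. The planar node version is NP-hard on subcubic graphs \cite{JMPPSL24}, and has a polynomial kernel in the solution size \cite{JPL19}. For undirected edge multicut in planar graphs, an exponent $O(\sqrt\gamma)$ is known with an additional factor that depends on $k$ \cite{FHLM24}.

\paragraph{Steiner tree.}
The same restrictions on the terminals have been studied for Steiner tree. That problem can be solved in time $2^{O(\gamma\log\gamma)}n^{O(\sqrt\gamma)}$ in planar graphs \cite{KNL20}, and in polynomial time when there is no rooted $K_4$ minor \cite{GNK24}.

\subsection{Preliminaries}

We remove loops, subdivide every arc and move its cost to the new vertex, and replace $\infty$ by one plus the sum of the finite costs. This preserves the face cover and the rooted minors. From now on a multiway cut contains only non-terminal vertices, the underlying graph is simple, and no two terminals are adjacent. The total cost is $\bar c=O(n^2W)$. We treat connected components separately, so we assume that $G$ is connected, is drawn on the sphere, and has $k\ge2$ terminals.

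Put a new vertex, called a \emph{hub}, in every face of $G$, and join it by a \emph{spoke} to every corner of that face. The result $\hG$ is a loopless plane multigraph with $O(n)$ edges, whose faces are triangles. Paths and distances in $\hG$ ignore directions. Let $\Gamma$ be the planar graph whose \emph{nodes} are the vertices, edges and triangles of $\hG$, two nodes being adjacent if they are incident.

Orient the spokes arbitrarily. For a function $\pi$ on $V(\hG)$ and an edge $e=(u,v)$, let $\delta\pi(e)=\pi(u)-\pi(v)$. For functions $z,\rho$ on $E(\hG)$, let $\ip z\rho=\sum_e z(e)\rho(e)$. We identify a path $\Phi$ from $u$ to $v$ with its signed incidence vector, so that $\ip{\delta\pi}{\Phi}=\pi(u)-\pi(v)$. Let $\partial z(f)$ be the signed sum of $z$ around a triangle $f$. The triangles generate all cycles, so $\partial z=0$ if and only if $z=\delta\pi$ for some $\pi$. If $z$ is integral, then $\pi$ can be chosen integral.

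\begin{theorem}[\cite{DFHT05}]\label{thm:center}
Let $\ell,m\ge1$. If every vertex of a planar graph is within distance $\ell$ of one of $m$ vertices, then its treewidth is $O(\ell\sqrt m)$. Hence, for every probability measure on its vertices, one can delete $O(\ell\sqrt m)$ vertices so that each remaining component has measure at most $1/2$.
\end{theorem}

\section{Labels for Partial Cuts}\label{sec:labels}

In this section we reduce the multiway cut problem to a separator property (Theorem~\ref{thm:generic}), and give a tool for establishing this property (Lemma~\ref{lem:sep}). For the analysis, fix a minimum multiway cut $F$.

A terminal $s$ \emph{reaches} $v$ if $G$ has a directed path from $s$ to $v$ with no vertex in $F$, except possibly $v$. Let $V_s$ be the set of vertices reached by $s$ alone, so $s\in V_s$. Let $V_\top$ contain the vertices reached by at least two terminals, and $V_\bot$ all other vertices of $\hG$. Put $I=T\cup\{\top\}$, and for $i\in I$ let $z^*_i=\delta\mathbf 1_{V_i}$. The support $E^*$ of $z^*=(z_i^*)_{i\in I}$ consists of the edges between different sets of this partition. If the tail of an arc is not in $F$, then every terminal that reaches the tail also reaches the head. Thus
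\begin{equation}\label{eq:closed}
\text{every arc of $G$ that leaves $V_\top$, or leaves some $V_s\cup V_\top$, has its tail in $F$.}
\end{equation}
The \emph{cells} are the singletons $\{v\}$ for $v\in F$, and the vertex sets of the components of $\hG[V_i\setminus F]$ for $i\in I\cup\{\bot\}$.

\begin{lemma}\label{lem:cells}
Each $\hG[V_s]$ is connected. From every vertex of $\hG$ there is a path to a terminal that changes cells at most three times.
\end{lemma}

\begin{proof}
Along a path by which $s$ reaches $v$, the set of terminals that reach the current vertex only grows. So the path starts in $V_s$, and stays in $V_\top$ once it leaves $V_s$. This proves the first statement. Only the last vertex can be in $F$, so the path changes cells at most twice.

Every $v\in F$ is reached, as otherwise $F\setminus\{v\}$ would be a cheaper multiway cut. Since $\hG$ is connected, every cell in $V_\bot$ is therefore adjacent to a reached vertex.
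\end{proof}

We next define the reference paths against which crossings are counted.

\begin{definition}[Tour]
A \emph{tour} consists of an ordering $t_1,\dots,t_k$ of $T$ and a \emph{route} $\rho_j\in\mathbb Q^{E(\hG)}$ for each $1\le j<k$. Each index $j$ is \emph{tracked} or \emph{untracked}.
\begin{itemize}
\item If $j$ is tracked, $\rho_j$ is a simple path $\Phi_j$ from $t_j$ to $t_{j+1}$. It has a \emph{sleeve}, which is a connected set of nodes of $\Gamma$ that contains the edges of $\Phi_j$ and consists of edges and triangles incident to vertices of $\Phi_j$. Each node lies in at most three sleeves.
\item If $j$ is untracked, we only require that
\begin{equation}\label{eq:route}
\ip{\delta\pi}{\rho_j}=\pi(t_j)-\pi(t_{j+1})
\end{equation}
for every $\pi:V(\hG)\to\mathbb R$ that satisfies $\pi(t_{j'})=\pi(t_{j'+1})$ for all tracked $j'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tour}
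Let $R$ be a forest in $\hG$ that contains $T$, in which every vertex of degree at most one is a terminal. One can construct a tour that lists $T$ component by component, such that $j$ is tracked exactly when $t_j,t_{j+1}$ are in the same component. Its tracked paths lie in $R$, and use every edge at most twice in total.
\end{lemma}

\begin{proof}
Walk around each component, starting at a terminal and always turning to the next edge of $R$ in the rotation. The walk traverses every edge twice, and sweeps every angle between consecutive edges of $R$ at most once. List the terminals in order of first visit. The walk reverses only at leaves, which are terminals, so its part between the first visits to $t_j$ and $t_{j+1}$ is a simple path $\Phi_j$.

The sleeve consists of the edges of $\Phi_j$, and of the edges and triangles in the angles swept at its inner vertices. An edge lies in at most two sleeves, and a triangle in at most three. For an untracked $j$, any simple path from $t_j$ to $t_{j+1}$ is a valid route.
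\end{proof}

\begin{definition}[Bundles]
The \emph{bundles} are the following connected sets of nodes of $\Gamma$:
\begin{enumerate}
\item for each $s\in T$, the set $V_s$ together with all incident edges;
\item for each $v\in F$, the vertex $v$ together with all incident edges;
\item each triangle, together with those of its edges that are in $E^*$;
\item each sleeve.
\end{enumerate}
A set $P\subseteq E^*$ \emph{splits} a bundle if the bundle has an edge in $P$ and an edge in $E^*\setminus P$.
\end{definition}

Every node lies in at most nine bundles. Call a probability measure $\mu$ on $E^*$ \emph{spread} if every edge has measure at most $1/100$. Call $P\subseteq E^*$ \emph{balanced} if $1/10\le\mu(P)\le 9/10$.

\begin{theorem}[Generic Bound]\label{thm:generic}
Suppose we are given numbers $h,L,w\ge1$ and a tour with $u$ untracked indices, whose tracked paths have at most $h$ edges. Suppose that for some minimum multiway cut $F$,
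\begin{enumerate}
\item[(a)] $\sum_e|z^*_i(e)\rho_j(e)|\le L$ for all $i\in I$ and all untracked $j$; and
\item[(b)] every spread measure has a balanced set that splits at most $w$ bundles.
\end{enumerate}
Then a minimum multiway cut can be found in time $n^{O(w)}(2h)^{O(w^2)}(2L)^{O(wu)}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:generic}}

We first define labels and show that they certify feasibility. We then decompose $E^*$ recursively into parts whose labels come from a small family, and search this family by dynamic programming.

\begin{definition}[Label]
A \emph{field} is a function $z:E(\hG)\to\mathbb Z^I$. Its \emph{label} is $\Lambda(z)=(\partial z,M(z))$, where $M(z)$ is the matrix with entries $M_{ij}=\ip{z_i}{\rho_j}$. An arc $e$ of $G$ is \emph{violated} by $z$ if $z_s(e)+z_\top(e)>0$ for some $s\in T$. A set of non-terminal vertices of $G$ \emph{covers} $z$ if it contains the tail of every violated arc.
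\end{definition}

Labels are additive, and if $F_1$ covers $z$ and $F_2$ covers $z'$, then $F_1\cup F_2$ covers $z+z'$. For $P\subseteq E^*$, let $z^P$ agree with $z^*$ on $P$ and vanish elsewhere. By \eqref{eq:closed}, $F$ covers $z^P$.

Write $\Lambda(z^*)=(0,M^*)$. If $\pi$ vanishes on $T$, then $\ip{\delta\pi}{\rho_j}=0$ for all $j$. Hence $M^*_{\top j}=0$ and $M^*_{sj}=\ip{\delta\mathbf 1_{\{s\}}}{\rho_j}$, so we can compute $M^*$ without knowing $F$.

\begin{lemma}\label{lem:sound}
Every set that covers a field with label $(0,M^*)$ is a multiway cut.
\end{lemma}

\begin{proof}
Let $z$ be the field. As $\partial z=0$, we can write $z_i=\delta\pi_i$. The function $\varphi=\pi_i-\mathbf 1_{V_i}$ satisfies $\ip{\delta\varphi}{\rho_j}=0$ for all $j$. So $\varphi(t_j)=\varphi(t_{j+1})$ for tracked $j$, and then for untracked $j$ by \eqref{eq:route}. Thus $\pi_i$ and $\mathbf 1_{V_i}$ differ by a constant on $T$.

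It follows that $\pi_s+\pi_\top$ is larger at $s$ than at any other terminal. A directed path from $s$ to another terminal therefore contains an arc along which this function decreases. That arc is violated, so its tail is in the covering set.
\end{proof}

A \emph{hierarchy} is a rooted binary tree whose leaves are the edges of $E^*$. Its \emph{clusters} are the leaf sets of its subtrees. Put $q=10w+909$.

\begin{lemma}\label{lem:hier}
There is a hierarchy in which every cluster splits at most $q$ bundles.
\end{lemma}

\begin{proof}
We divide clusters recursively, starting with $E^*$, which splits no bundle. Suppose that $|P|\ge2$ and $P$ splits $b\le q$ bundles. If $b\le q-9$, divide $P$ into one edge and the rest.

Otherwise, choose in each of the $b$ bundles a representative edge from $P$. Let $\mu$ be uniform on the representatives, counted with multiplicity. It is spread because $b>900$. Take a balanced set $P'$ from assumption (b), and divide $P$ into the nonempty sets $P\cap P'$ and $P\setminus P'$. A bundle that is split by $P\cap P'$ but not by $P'$ has all its $E^*$-edges in $P'$. It is then split by $P$, and its representative is in $P'$. So $P\cap P'$ splits at most $w+0.9b\le q$ bundles. The same argument applies to $P\setminus P'$.
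\end{proof}

Call a label $(\partial z,M)$ \emph{admissible} if one can choose at most $q+1$ \emph{special rows}, including $\top$, and at most $q$ \emph{special columns} among the tracked ones, so that the following hold.
\begin{enumerate}
\item[(A1)] $\partial z$ is nonzero on at most $q$ triangles, and has $\ell_1$-norm at most $6$ on each.
\item[(A2)] Every non-special row is either \emph{off} (zero) or \emph{on} (equal to the same row of $M^*$). If $j$ is tracked, and column $j$ and rows $t_j,t_{j+1}$ are all non-special, then these two rows are both on or both off.
\item[(A3)] In a special row $i$, we have $|M_{ij}|\le h$ if column $j$ is special, $|M_{ij}|\le L$ if $j$ is untracked, and $M_{ij}\in\{0,M^*_{ij}\}$ otherwise.
\end{enumerate}

\begin{lemma}\label{lem:count}
If $P\subseteq E^*$ splits at most $q$ bundles, then $\Lambda(z^P)$ is admissible. Moreover, fields have at most $N=n^{O(q)}(2h)^{O(q^2)}(2L)^{O(qu)}$ different admissible labels.
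\end{lemma}

\begin{proof}
If the bundle of a triangle $f$ is not split, then $z^P$ agrees on $f$ with $z^*$ or with $0$, so $\partial z^P(f)=0$. Each value of $z^*$ has norm at most $2$, and (A1) follows.

Declare special the row $\top$, the terminals whose bundles are split, and the indices whose sleeves are split. For a non-special terminal $s$, the set $P$ contains all or none of the boundary edges of $V_s$, so row $s$ is on or off. For a non-special tracked $j$, the set $P$ contains all or none of the $E^*$-edges of $\Phi_j$. These include a boundary edge of $V_{t_j}$ and one of $V_{t_{j+1}}$. This gives (A2) and the last case of (A3). The other two cases follow from $|z_i^*(e)|\le1$ and assumption (a).

For the count, there are $n^{O(q)}$ choices for $\partial z$ and for the special rows and columns. The non-special terminals form $O(q+u)$ runs in the ordering, each entirely on or entirely off, which gives $2^{O(q+u)}$ choices. Each row of $M^*$ has at most two nonzero tracked entries, so the tracked entries of a special row can be chosen in at most $4(2h+1)^q$ ways.

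Finally, suppose that $z_i$ and $z_i'$ have the same triangle sums and the same tracked entries. Then $z_i-z_i'=\delta\pi$ for an integral $\pi$ to which \eqref{eq:route} applies. So their untracked entries differ by integers. Each untracked entry of a special row thus has at most $2L+1$ possible values.
\end{proof}

\paragraph{The algorithm.}
We keep a table indexed by pairs $(\lambda,U)$, where $\lambda$ is an admissible label and $U$ is a set of at most $q$ non-terminal vertices of $G$, which are not yet paid for. An entry stores the cheapest set $D$ offered to it so far. The invariant is that $D\cup U$ covers some field with label $\lambda$.

To initialize, consider every field $z$ that is supported on one edge $e$ and has $\ell_1$-norm at most $2$. For all sets $D,U$ of endpoints of $e$ such that $D\cup U$ covers $z$, offer $D$ to $(\Lambda(z),U)$. Then perform $|E(\hG)|$ rounds. In each round, take every two entries $(\lambda_1,U_1)$ and $(\lambda_2,U_2)$, storing $D_1$ and $D_2$, and every $U\subseteq U_1\cup U_2$ with $|U|\le q$. Offer
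\[
D_1\cup D_2\cup\big((U_1\cup U_2)\setminus U\big)\qquad\text{to}\qquad(\lambda_1+\lambda_2,\,U).
\]
Offers to inadmissible labels are ignored. The output is the set stored at $((0,M^*),\emptyset)$.

Admissibility is tested by trying all choices of special rows and columns. The table has at most $Nn^{O(q)}$ entries, so the running time is as claimed. Additivity preserves the invariant, so by Lemma~\ref{lem:sound} any output is a multiway cut.

It remains to show that there is an output, of cost at most $c(F)$. Let $P$ be a cluster from Lemma~\ref{lem:hier}. Among the vertices of $F$ incident to an edge of $P$, let $U_P$ contain those that are also incident to an edge of $E^*\setminus P$, and let $F_P$ contain the others. The bundles of the vertices in $U_P$ are split, so $|U_P|\le q$.

We claim that if $P$ has height $a$, then after $a$ rounds the entry $(\Lambda(z^P),U_P)$ stores a set of cost at most $c(F_P)$. For a leaf, this holds by the initialization. If $P$ has children $P_1,P_2$, then $z^P=z^{P_1}+z^{P_2}$ and $U_P\subseteq U_{P_1}\cup U_{P_2}$. Moreover, $F_P$ is the disjoint union of $F_{P_1}$, $F_{P_2}$ and $(U_{P_1}\cup U_{P_2})\setminus U_P$. The claim follows by induction and Lemma~\ref{lem:count}. Taking $P=E^*$ proves Theorem~\ref{thm:generic}. \qed

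\subsection{A Separator Lemma}

Both applications verify assumption (b) through the next lemma. The measure of a closed disc is the measure of the edges of $E^*$ drawn in it.

\begin{lemma}\label{lem:sep}
Let $\mu$ be spread, and let $X\neq\emptyset$ be a set of vertices of $\hG$, each within distance $\ell\ge1$ of one of $m$ vertices. Call a component of $\hG-X$ \emph{light} if it lies in a closed disc of measure less than $1/10$ bounded by a cycle of $\hG[X]$ of length at most $\ell$. Let $Y$ consist of $X$ and the vertices of all light components, and suppose that $T\subseteq Y$. Then some balanced set splits only $O(\ell^2\sqrt m)$ bundles, apart from the sleeves of paths that leave $Y$.
\end{lemma}

\begin{proof}
We ignore the sleeves of paths that leave $Y$. A \emph{piece} is a component of $\hG[Q\setminus Y]$ for a cell $Q$. Obtain a planar graph $K$ from $\Gamma$ by contracting each piece and each light component, meaning its vertices and its edges, into a single node.

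From a vertex outside $Y$, follow the path of Lemma~\ref{lem:cells}. It first enters $Y$ at a vertex of $X$, after visiting at most four pieces. Every light component is adjacent to $X$. So all nodes of $K$ are within distance $O(\ell)$ of $m$ nodes. Transfer $\mu$ to $K$. By Theorem~\ref{thm:center}, there is a set $S$ of $O(\ell\sqrt m)$ nodes such that each component of $K-S$ has measure at most $1/2$.

A piece meets at most one bundle of each of the first two types. It meets none of the third type, because its edges are not in $E^*$. It meets no sleeve, because its edges have no endpoint in $Y$. Hence every node of $K$, other than a light component, meets at most nine bundles. Discard the bundles that meet such a node of $S$. For each light component in $S$, fix a cycle as in the statement, and discard the bundles that contain a vertex or an edge of this cycle. In total, $O(\ell|S|)$ bundles are discarded.

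Partition $E^*$ into the smallest classes such that the $E^*$-edges of each remaining bundle lie in one class. Consider a class with at least two edges. The remaining bundles that contain its edges have a connected union in $\Gamma$. If the image of this union in $K$ avoids $S$, the class has measure at most $1/2$. Otherwise the union meets a light component in $S$ and avoids its cycle. It then lies in the corresponding disc, so the class has measure less than $1/10$.

Thus every class has measure at most $1/2$, and some union of classes has measure in $[1/3,2/3]$. This union splits only discarded bundles.
\end{proof}

\section{Multiway Cuts for Terminals on Few Faces}\label{sec:faces}

In this section we are given a terminal face cover of size $\gamma$. Assign each terminal to one covering face on which it lies. This partitions $T$ into \emph{groups} $T_1,\dots,T_\gamma$, which we may assume are nonempty.

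\paragraph{First bound.}
Here the untracked routes are arbitrary simple paths.

\begin{theorem}\label{thm:faces}
In a plane network with a terminal face cover of size $\gamma$, a minimum multiway cut can be found in time $n^{O(\gamma^{3/2})}$.
\end{theorem}

\begin{proof}
Let $R$ have one component for each group. It is the terminal itself if the group is a singleton, and otherwise a star of spokes from the hub of the face to its terminals. Lemma~\ref{lem:tour} gives a tour with $h=2$ and $u=\gamma-1$, and assumption (a) holds with $L=O(n)$.

Apply Lemma~\ref{lem:sep} with $\ell=1$ and $m=\gamma$, where $X$ consists of $T$ and the hubs of the covering faces. No tracked path leaves $X$, so assumption (b) holds with $w=O(\sqrt\gamma)$. Now apply Theorem~\ref{thm:generic}.
\end{proof}

\begin{corollary}
Node multiway cut, with or without deletable terminals, can be solved in polynomial time in plane graphs whose terminals all lie on the outer face.
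\end{corollary}

\paragraph{Second bound.}
A better choice of the untracked routes makes $L$ much smaller.

\begin{theorem}\label{thm:faces2}
In a plane network with a terminal face cover of size $\gamma$, a minimum multiway cut can be found in time $(\gamma\log(nW))^{O(\gamma^{3/2})}n^{O(\sqrt\gamma)}$. If $W=n^{O(1)}$, this is $2^{O(\gamma^{3/2}\log\gamma)}n^{O(\sqrt\gamma)}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:faces2}}

We construct one flow for every bipartition of the groups, and obtain the routes as combinations of these flows.

Let $(A,B)$ be a partition of $T$ into two nonempty unions of groups. Let $\kappa(A,B)$ be the minimum cost of a set of non-terminals that meets all directed paths from $A$ to $B$. If $\kappa(A,B)=\kappa(B,A)=0$, then every directed path between terminals of $A$ is disjoint from every directed path between terminals of $B$. We can then solve the instances with terminal sets $A$ and $B$ separately, on the same graph and with unit costs for the dropped terminals, and unite the solutions. So assume that no partition has this property. Put $\tau=\lceil\log_2\bar c\rceil$.

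\begin{lemma}\label{lem:flow}
Suppose that $\kappa(A,B)\ge\kappa(B,A)$. In polynomial time one can find a convex combination of directed paths from $A$ to $B$ that contain, on average, at most $6\tau+1$ vertices of any minimum multiway cut $F$.
\end{lemma}

\begin{proof}
Replace each non-terminal $v$ by an arc $e_v=(v^-,v^+)$, where $v^-$ receives the arcs entering $v$ and $v^+$ the arcs leaving it. Merge $A$ into a source $a$ and $B$ into a sink $b$, and let $\nu$ be the number of vertices. There is a path from $a$ to $b$, since $\kappa(A,B)>0$. By linear programming, find an uncapacitated unit flow $g$ from $a$ to $b$ that minimizes
\[
\sum_{i=1}^{\tau}(\nu+2)^{-i}\sum_v\max\{0,\;g(e_v)-2^{-i}c(v)\}.
\]
Canceling cycles does not increase this sum. So we may assume that $g$ is a convex combination of simple paths, and in particular $g(e_v)\le1\le c(v)$.

Fix $1\le i\le\tau$, and call $v$ \emph{overloaded} if $g(e_v)>2^{-i}c(v)$. We claim that the overloaded vertices of $F$ cost at most $3\cdot2^i$ in total. We may assume that some vertex is overloaded.

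The \emph{residual graph} consists of the original arcs, the arcs $e_v$ with $g(e_v)<2^{-i}c(v)$, and the reverses of all arcs with positive flow. No simple residual cycle contains the reverse of $e_v$ for an overloaded $v$. Indeed, pushing a small amount $\varepsilon$ around it would decrease term $i$ of the sum by at least $\varepsilon(\nu+2)^{-i}$. It would not increase the earlier terms, and would increase the later ones by at most $\varepsilon(\nu+2)^{-i}\nu/(\nu+1)$ in total.

In the residual graph, let $Z_a$ be the set of vertices reachable from $a$, and $Z_b$ the set of vertices that can reach $b$. For an overloaded $v$, reversing a flow path gives residual paths from $b$ to $v^+$ and from $v^-$ to $a$. There is no residual path from $v^-$ to $v^+$, and hence
\[
v^+\notin Z_a,\qquad b\notin Z_a,\qquad v^-\notin Z_b,\qquad a\notin Z_b .
\]
No flow enters $Z_a$, so one unit leaves it. Every arc that leaves $Z_a$ is an arc $e_v$ with $g(e_v)\ge2^{-i}c(v)$. These vertices $v$ therefore form a set $F_a$ of cost at most $2^i$. Likewise, the arcs entering $Z_b$ give a set $F_b$ of cost at most $2^i$. As $\kappa(B,A)\le\kappa(A,B)\le c(F_a)$, some set $F_0$ of cost at most $2^i$ meets all paths from $B$ to $A$.

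Remove the overloaded vertices from $F$, and add $F_a\cup F_b\cup F_0$. Consider a directed path between distinct terminals that avoids the added vertices. It starts in $A$ or ends in $B$, and accordingly it stays in $Z_a$ or in $Z_b$. In both cases it has no overloaded vertex, so it meets a vertex of $F$ that was kept. The new set is thus a multiway cut, and the claim follows from the optimality of $F$.

By the claim, the vertices of $F$ with $2^{-i}<g(e_v)/c(v)\le2^{1-i}$ contribute at most $6$ to $\sum_{v\in F}g(e_v)$, for each $i$. Those with $g(e_v)/c(v)\le2^{-\tau}$ contribute at most $1$.
\end{proof}

For every bipartition, name its sides so that the lemma applies. Let $\sigma_A\in\mathbb Q^{E(\hG)}$ be the resulting flow, and put $\sigma_B=-\sigma_A$. By \eqref{eq:closed}, a directed path with $y$ vertices in $F$ crosses the boundary of $V_\top$ at most $2y+1$ times, and the same holds for $V_s\cup V_\top$. Since $\mathbf 1_{V_s}=\mathbf 1_{V_s\cup V_\top}-\mathbf 1_{V_\top}$, we obtain
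\begin{equation}\label{eq:cross}
\sum_e|z_i^*(e)\sigma_A(e)|\le24\tau+6\qquad\text{for all $i\in I$ and all $A$.}
\end{equation}

Suppose that $\pi$ takes a constant value $p_a$ on each group $T_a$. Then $\ip{\delta\pi}{\sigma_A}=p\cdot\beta_A$, where $\beta_A\in\mathbb Q^\gamma$ lists the net outflows of the groups. It is a probability distribution on the groups in $A$ minus a probability distribution on the other groups.

\begin{claim}
For all $a\ne b$, the vector $\mathbf 1_a-\mathbf 1_b$ is a convex combination of the vectors $\gamma\beta_A$.
\end{claim}

\begin{proof}
Otherwise some $p\in\mathbb R^\gamma$ satisfies $p_a-p_b>\gamma\max_A p\cdot\beta_A$. The maximum is nonnegative, because the vectors come in opposite pairs, so $p_a>p_b$. Among the sorted coordinates of $p$, two consecutive ones differ by at least $(p_a-p_b)/\gamma$. Let $A$ be the union of the groups above this gap. Then $p\cdot\beta_A\ge(p_a-p_b)/\gamma$, a contradiction.
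\end{proof}

Take the tour from the proof of Theorem~\ref{thm:faces}. For an untracked $j$ with $t_j\in T_a$ and $t_{j+1}\in T_b$, find the coefficients $\alpha_A$ of such a combination by linear programming, and set $\rho_j=\gamma\sum_A\alpha_A\sigma_A$. This takes $2^{O(\gamma)}$ times polynomial time. The new route satisfies \eqref{eq:route}, and by \eqref{eq:cross} assumption (a) holds with $L=\gamma(24\tau+6)$. The bundles have not changed, so Theorem~\ref{thm:generic} gives the first bound. The second follows from the inequality $(\ln n)^x\le x^x n$ for positive integers $x$. \qed

\section{Multiway Cuts for an Excluded Rooted Minor}\label{sec:grid}

We now allow the terminals to lie on arbitrarily many faces.

\begin{theorem}\label{thm:grid}
For every fixed $r$, a minimum multiway cut can be found in polynomial time in planar networks that do not have the $r\times r$ grid as a rooted minor.
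\end{theorem}

A class of pairs $(G,T)$, with $G$ undirected, is \emph{closed under rooted minors} if it is closed under deleting vertices and edges, turning terminals into non-terminals, and contracting edges. A contracted edge becomes a terminal if one of its ends was a terminal.

\begin{corollary}\label{cor:dich}
Let $\mathcal C$ be a class of planar pairs $(G,T)$ that is closed under rooted minors. If $\mathcal C$ contains all planar pairs, then the edge, node and directed versions of multiway cut are NP-hard on $\mathcal C$. Otherwise all three are solvable in polynomial time on $\mathcal C$, for arbitrary costs.
\end{corollary}

\begin{proof}
The first case follows from \cite{DJPSY94} and the reductions in the introduction. Suppose that $\mathcal C$ omits a planar pair $(H,T_H)$. The graph $H$ is a minor of the $r\times r$ grid for some $r$. From a pair that has this grid as a rooted minor, the allowed operations produce $(H,T_H)$. So no such pair is in $\mathcal C$, and Theorem~\ref{thm:grid} applies.
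\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}}

\paragraph{Construction of the tour.}
We use the greedy online Steiner tree \cite{IW91}. Start with one terminal. For each other terminal $x$, in any order, add a shortest path $\Pi_x$ in $\hG$ from $x$ to the current tree, where all edges have unit length. Apply Lemma~\ref{lem:tour} to the resulting tree $R$. All indices are tracked and $h=O(n)$. By Theorem~\ref{thm:generic}, it suffices to prove assumption (b) with $w$ depending only on $r$.

\paragraph{Analysis of the tour.}
The idea is that either a short cycle is a balanced separator, or the measure defines a tangle. In the second case the terminals gather around a few centers, and the greedy tree travels between the centers only a few times. Appendix~\ref{app} recalls tangles, the radial graph and the notation $\ins$, and derives the next lemma from a theorem of Robertson and Seymour.

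\begin{lemma}\label{lem:centers}
For every $r$ there are $m$ and $\theta\ge3$ with the following property. Suppose that $(G,T)$ has no rooted $r\times r$ grid, and fix a tangle of order $\theta$ in $G$. Then there are at most $m$ terminals, called \emph{centers}, such that each terminal lies together with some center in $\ins(\omega)$, for a closed radial walk $\omega$ of length less than $2\theta$.
\end{lemma}

Fix these $m,\theta$ and a spread measure $\mu$. Call a radial cycle or closed radial walk \emph{short} if its length is less than $2\theta$.

There are two easy cases. First, if at most $2\theta$ edges have total measure at least $1/10$, then a subset of them is balanced and splits $O(\theta)$ bundles. Second, suppose that a short cycle bounds a closed disc with measure in $[1/10,9/10]$. Then the $E^*$-edges in this disc form a balanced set. Every bundle it splits contains a vertex or an edge of the cycle, so there are $O(\theta)$ such bundles.

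Assume that neither case occurs. The two closed discs bounded by a short cycle $C$ have total measure at least $1$ and less than $11/10$. So exactly one of them has measure less than $1/10$. Call this disc \emph{small}, and denote it by $\ins(C)$. We check the three conditions of Theorem~\ref{thm:slope}.
\begin{enumerate}
\item[(i)] A short cycle in a small disc bounds a disc within it, and that disc is small.
\item[(ii)] Three internally disjoint paths with common ends cut the sphere into three closed discs. They cannot all be small, so the union of two of them is small.
\item[(iii)] A closed face of the radial graph contains at most five edges of $\hG$. The rest of the sphere is covered by at most two discs that avoid the open face and are bounded by cycles on its boundary. Since $5/100+2/10<1$, one of these discs is not small. The other disc bounded by the same cycle is small and contains the face.
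\end{enumerate}
Thus $\ins$ comes from a tangle of order $\theta$, and Lemma~\ref{lem:centers} provides centers $x_1,x_2,\dots$. Among the short closed walks $\omega$ with $x_i\in\ins(\omega)$, let $\Omega_i$ contain those for which $\ins(\omega)$ is maximal under inclusion. Let $B_i$ be the set of vertices on the walks in $\Omega_i$.

\begin{claim}\label{clm:diam}
Any two vertices of $B_i$ are at distance at most $2\theta$ in $\hG$.
\end{claim}

\begin{proof}
A short closed walk has diameter less than $\theta$, so it suffices to show that any $\omega,\omega'\in\Omega_i$ intersect. Suppose they are disjoint. If $\omega'$ meets $\ins(\omega)$, then it lies in the interior of $\ins(C)$ for some cycle $C$ of $\omega$. Then $\ins(\omega')\subsetneq\ins(\omega)$, contradicting maximality. So $\omega'$ avoids $\ins(\omega)$, and likewise $\omega$ avoids $\ins(\omega')$.

It follows that $x_i\in\ins(C)\cap\ins(C')$ for cycles $C$ of $\omega$ and $C'$ of $\omega'$. The disc $\ins(C)$ avoids $C'$ and meets $\ins(C')$, so it is contained in $\ins(C')$. But then $\omega$ meets $\ins(\omega')$, a contradiction.
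\end{proof}

Let $X$ be the set of vertices within distance $2\theta$ of $\bigcup_iB_i$. It is covered by $m$ balls of radius $\ell=4\theta$. Define $Y$ as in Lemma~\ref{lem:sep}. If $C$ is a cycle of a walk in $\Omega_i$, then every component of $\hG-X$ that meets $\ins(C)$ lies in this disc, and hence is light. So $Y$ contains all vertices in $\ins(\omega)$ for every $\omega\in\Omega_i$. Each terminal lies in such a set, and therefore $T\subseteq Y$.

\begin{claim}\label{clm:few}
At most $m$ of the paths $\Pi_x$ leave $Y$, and $O(m^2\ell)$ of the paths $\Phi_j$ leave $Y$.
\end{claim}

\begin{proof}
For each terminal $x$, fix an index $i$ and a walk $\omega\in\Omega_i$ with $x\in\ins(\omega)$. Until $\Pi_x$ first meets $B_i$, it stays in $\ins(\omega)$, and hence in $Y$. Suppose that it meets $B_i$. If the current tree already has a vertex in $B_i$, then by Claim~\ref{clm:diam} the shortest path $\Pi_x$ ends within $2\theta$ further steps, which stay in $X$. Otherwise, $\Pi_x$ is the first path to bring the tree to $B_i$, and this happens at most once for each $i$. This proves the first statement.

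A path $\Phi_j$ that leaves $Y$ uses an edge of $R$ from $X$ to a vertex outside $Y$. This edge lies on one of the at most $m$ paths $\Pi_x$ that leave $Y$. Each of them is a shortest path, so it has at most $2\ell+1$ vertices in a ball of radius $\ell$, and at most $m(2\ell+1)$ vertices in $X$. Hence there are $O(m^2\ell)$ such edges, and each lies on at most two paths $\Phi_j$.
\end{proof}

By Lemma~\ref{lem:sep} and Claim~\ref{clm:few}, some balanced set splits $O(\ell^2\sqrt m+m^2\ell)$ bundles. This bound depends only on $r$, and Theorem~\ref{thm:grid} follows. \qed

{\small
\begin{thebibliography}{99}
\bibitem{CEN09} E. Chambers, J. Erickson and A. Nayyeri. Minimum cuts and shortest homologous cycles. SoCG 2009.
\bibitem{CW04} D. Z. Chen and X. Wu. Efficient algorithms for $k$-terminal cuts on planar graphs. \emph{Algorithmica} 38, 2004.
\bibitem{CdV17} \'E. Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica} 78, 2017.
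\bibitem{DJPSY94} E. Dahlhaus, D. Johnson, C. Papadimitriou, P. Seymour and M. Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23, 1994.
\bibitem{DFHT05} E. Demaine, F. Fomin, M. Hajiaghayi and D. Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. \emph{ACM Trans. Algorithms} 1, 2005.
\bibitem{EN11} J. Erickson and A. Nayyeri. Minimum cuts and shortest non-separating cycles via homology covers. SODA 2011.
\bibitem{FM16} A. Feldmann and D. Marx. The complexity landscape of fixed-parameter directed Steiner network problems. ICALP 2016.
\bibitem{FHLM24} J. Focke, F. H\"orsch, S. Li and D. Marx. Multicut problems in embedded graphs: the dependency of complexity on the demand pattern. SoCG 2024. arXiv:2312.11086.
\bibitem{GVY04} N. Garg, V. Vazirani and M. Yannakakis. Multiway cuts in node weighted graphs. \emph{J. Algorithms} 50, 2004.
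\bibitem{GNK24} C. Groenland, J. Nederlof and T. Koana. A polynomial time algorithm for Steiner tree when terminals avoid a rooted $K_4$-minor. IPEC 2024.
\bibitem{IW91} M. Imase and B. Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.} 4, 1991.
\bibitem{JPL19} B. Jansen, M. Pilipczuk and E. J. van Leeuwen. A deterministic polynomial kernel for odd cycle transversal and vertex multiway cut in planar graphs. arXiv:1810.01136.
\bibitem{JMPPSL24} M. Johnson, B. Martin, S. Pandey, D. Paulusma, S. Smith and E. J. van Leeuwen. Edge multiway cut and node multiway cut are hard for planar subcubic graphs. arXiv:2211.12203.
\bibitem{KNL20} S. Kisfaludi-Bak, J. Nederlof and E. J. van Leeuwen. Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem{KM12} P. Klein and D. Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. ICALP 2012.
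\bibitem{KR20} R. Krauthgamer and H. Rika. Refined vertex sparsifiers of planar graphs. \emph{SIAM J. Discrete Math.} 34, 2020. arXiv:1702.05951.
\bibitem{Marx12} D. Marx. A tight lower bound for planar multiway cut with fixed number of terminals. ICALP 2012.
\bibitem{PvL22} S. Pandey and E. J. van Leeuwen. Planar multiway cut with terminals on few faces. SODA 2022. Full version: arXiv:2506.23399.
\bibitem{RS91} N. Robertson and P. Seymour. Graph minors X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
\bibitem{RS94} N. Robertson and P. Seymour. Graph minors XI. Circuits on a surface. \emph{J. Combin. Theory Ser. B} 60, 1994.
\bibitem{RS95} N. Robertson and P. Seymour. Graph minors XII. Distance on a surface. \emph{J. Combin. Theory Ser. B} 64, 1995.
\bibitem{Q11} Is Node Multiway Cut NP-complete on planar graphs when all terminals lie on the outer face? Theoretical Computer Science Stack Exchange, November 2011. Also in the UQ collection of unsolved questions, \url{https://uq.stanford.edu/question/21}.
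\end{thebibliography}
}

\appendix
\section{Tangles in Plane Graphs}\label{app}

We state two results of Robertson and Seymour for the special case of the sphere. Let $G$ be a connected undirected graph with at least one edge, drawn on the sphere.

A \emph{separation} is a pair $(A,B)$ of edge-disjoint subgraphs with union $G$, and its order is $|V(A)\cap V(B)|$. A \emph{tangle} $\T$ of order $\theta$ declares one side of each separation of order less than $\theta$ to be small. No three small sides may cover $G$, and no small side may contain all vertices. A vertex set $Z$ is \emph{free} if it is not contained in the small side of a separation of order less than $|Z|$.

The \emph{radial graph} consists of the vertices of $\hG$ and the spokes. We identify each face of $G$ with its hub. A radial cycle $C$ of length less than $2\theta$, possibly of length two, defines a separation of order less than $\theta$. Let $\ins(C)$ be the closed disc bounded by $C$ that holds the small side. For a closed radial walk $\omega$ of length less than $2\theta$, let $\ins(\omega)$ be the union of $\omega$ and the discs $\ins(C)$ over all cycles $C$ in the subgraph it traces.

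For distinct vertices $x,y$ of the radial graph, let $d(x,y)$ be half the minimum length of such a walk with $x,y\in\ins(\omega)$, or $\theta$ if there is none. With $d(x,x)=0$, this is a metric \cite{RS94,RS95}.

\begin{theorem}[{\cite[Section 6]{RS94}}]\label{thm:slope}
Let $\theta\ge3$. For each radial cycle $C$ of length less than $2\theta$, choose a closed disc $\ins(C)$ bounded by $C$. Suppose that the following hold for such cycles.
\begin{enumerate}
\item[(i)] If $C'\subseteq\ins(C)$, then $\ins(C')\subseteq\ins(C)$.
\item[(ii)] If three internally disjoint paths with common ends form three such cycles, then one of the three chosen discs contains the other two.
\item[(iii)] Every face of the radial graph lies in a chosen disc.
\end{enumerate}
Then the choice arises from a tangle of order $\theta$ in $G$.
\end{theorem}

\begin{theorem}[{\cite[(3.2)]{RS95}}]\label{thm:link}
For all $m$ and $p$ there is $\theta_0$ with the following property. Let $\T$ be a tangle of order at least $\theta_0$ in $G$, and let $f_1,\dots,f_m$ be faces with $d(f_i,f_j)\ge\theta_0$ for $i\neq j$. Let $\Delta_1,\dots,\Delta_m$ be disjoint closed discs, where $\Delta_i$ lies in the closure of $f_i$ and meets $G$ exactly in a free set $Z_i$ of vertices. Suppose that $Z=\bigcup_iZ_i$ has at most $p$ vertices, and fix a partition of $Z$.

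If there are disjoint closed discs that meet $\bigcup_i\Delta_i$ exactly in the parts of this partition, one disc for each part, then $G$ has disjoint connected subgraphs that meet $Z$ exactly in these parts.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:centers}]
Let $H$ be the $r\times r$ grid and $m=|V(H)|+|E(H)|$. Take $\theta_0\ge3$ from Theorem~\ref{thm:link} with $p=2m$, and put $\theta=\theta_0+4$. Choose as centers a maximal set of terminals at pairwise distance $\theta$ under $d$. Every terminal is at distance less than $\theta$ from a center, which gives the required walk. It remains to show that there are fewer than $m$ centers.

Suppose otherwise, and assign distinct centers to the vertices and edges of $H$. For a center $x$ assigned to a vertex, let $Z_x=\{x\}$, which is free because $G$ is connected. Let $f_x$ be a face incident to $x$, so $d(x,f_x)\le1$.

For a center $x$ assigned to an edge, we use the block $G_0$ of $G$ that lies on the large side of every separation of order at most one \cite{RS91}. Let $x'$ be the vertex of $G_0$ nearest to $x$ in $G$. If $x\ne x'$, then $x'$ is a cut vertex, and a radial cycle of length two through $x'$ separates $x$ from $G_0$. Hence $d(x,x')\le1$. Let $Z_x$ consist of the ends of an edge of $G_0$ at $x'$, and let $f_x$ be a face incident to that edge. Then $Z_x$ is free and $d(x,f_x)\le2$.

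The faces $f_x$ are at pairwise distance at least $\theta_0$, so their closures are disjoint. In each closure choose a disc $\Delta_x$ that meets $G$ exactly in $Z_x$. For every vertex $v$ of $H$ form one part. It consists of the center assigned to $v$, and one of the two vertices chosen for each edge of $H$ at $v$; the other vertex goes to the other end of that edge.

To check the hypothesis of Theorem~\ref{thm:link}, draw $H$ on the sphere. Place a small disc over the middle of each edge, and a small disc touching each vertex. The remaining stars of $H$ can be thickened into disjoint discs that realize the partition. Each small disc has at most two marked points, so a homeomorphism of the sphere carries the small discs and their marked points to the discs $\Delta_x$ and the sets $Z_x$ as prescribed.

We obtain disjoint connected subgraphs of $G$, one for each vertex of $H$ and each containing a terminal. The chosen edges of $G_0$ join them as in $H$. So $H$ is a rooted minor of $(G,T)$, a contradiction.
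\end{proof}

\end{document}
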